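\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oo}{\mathscr{O}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\singfun}{C^{\infty}_{\mathrm{Sing}}(0,1)}
\newcommand{\noproof}{\begin{flushright}$\square$\end{flushright}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{A short proof that two constructions of an effective field theory agree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A local interaction determines an effective field theory in two ways: through Costello's order by order construction of counterterms, and through the BPHZ algorithm, which treats one Feynman graph at a time. Hamilton proved that the results are the same. We give a short proof of his theorem. Cutting edges of a graph leaves its half-edges and vertices unchanged, and so, once the half-edges are numbered, the BPHZ sum over subgraphs becomes Wick's sum over pairings. No insertion of graphs and no comparison of automorphism groups is required.
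\end{abstract}
\maketitle

\section{Introduction}

This article concerns two ways of removing the divergences from a perturbative quantum field theory. The first is Costello's \cite{costbv}, \cite{coseffthy}. One orders the coefficients of the perturbation series by loop number and then by degree in the field, and subtracts from the interaction the singular part of each coefficient in turn. The outcome is a family of effective interactions, one for each length scale. No finite value is ever assigned to an individual graph.

The second is the algorithm of Bogoliubov--Parasiuk \cite{bogpar}, Hepp \cite{hepp} and Zimmermann \cite{zimmer} (BPHZ), which Connes and Kreimer \cite{ck} recast in terms of a Hopf algebra. Here every graph receives its own counterterm, by a recursion over subgraphs. Costello \cite[\S 1.11]{coseffthy} left open how the two methods are related, and Hamilton \cite[Theorem 5.2]{ham} supplied the answer: Costello's counterterms are weighted sums of the BPHZ counterterms, and the effective interactions coincide. His proof expands each counterterm vertex into graphs and then matches the symmetry factors, using an equivalence of categories between insertion and contraction of subgraphs together with several orbit counts. A separate computation shows that the BPHZ counterterms are independent of the length scale.

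We prove the same theorem by cutting edges instead. Suppose that $\nu$ assigns to each graph a distribution on its legs. A propagator $P$ produces a new assignment $P\star\nu$: cut a set of edges, apply $\nu$, rejoin the cut edges with $P$, and sum over all choices. Writing $\Sigma(\nu)$ for the weighted sum of $\nu$ over connected graphs and $W$ for the renormalization group flow, we have
\[ (P+Q)\star\nu=Q\star(P\star\nu) \qquad\text{and}\qquad W(\Sigma(\nu),P)=\Sigma(P\star\nu). \]
The first identity is the binomial theorem, and it gives the independence of the length scale. The second is Wick's formula. It shows that the sum of the BPHZ counterterms cancels every divergence, and the only purely singular series which does so is Costello's.

Several of the ingredients have a history. The closest precedent is the generating functional argument that BPHZ subtractions amount to counterterms in the action, as presented by Kennedy \cite[\S 3.3]{kennedy}, who attributes the approach to Anikin, Polivanov and Zavialov \cite{apz}. That argument concerns one-particle irreducible subgraphs in momentum space. From it we take the use of the exponential, and the convention that a lone vertex serves as its own counterterm. Numbering half-edges to remove symmetry factors is a standard device \cite{borinsky}, and Borinsky and Vogtmann \cite{borvog} use it to describe a graph with a subgraph by a pairing of legs. A composition law for effective actions weighted by characters of a Hopf algebra of graphs, akin to the identities above, was given by Krajewski and Martinetti \cite[\S 4.2]{kramar}. The passage from scale independence to locality is Costello's, and was applied to single graphs in \cite{ham}. Recently Bruned, Laubie and Minguella \cite{blm} proved a related result, that a BPHZ renormalized sum of decorated graphs on the torus solves the Polchinski equation.

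We work in the generality of \cite{ham}, with a massive scalar field on a compact manifold and an arbitrary local interaction and renormalization scheme. No result of \cite{ham} is assumed. The one substantial theorem that we quote is Costello's asymptotic expansion of Feynman integrals, which is needed before either set of counterterms can be defined.

Sections \ref{sec_eft} and \ref{sec_costello} set out the definitions of an effective field theory and of Costello's counterterms. In Section \ref{sec_bphz} we prove the two identities above and check that the BPHZ algorithm is well defined. The main theorem is stated and proved in Section \ref{sec_main}.

\subsection*{Notation and conventions}

Throughout, $M$ is a compact Riemannian manifold and $\mathcal{E}:=C^\infty(M)$. For a finite set $A$ we write $\D(A)$ for the continuous dual of $C^\infty(M^A)$, with its strong topology. Thus $\D(\emptyset)=\mathbb{R}$, and bijections of finite sets act by relabelling variables. By the Banach--Steinhaus theorem, if $u(\eps)\in\D(A)$ and $u'(\eps)\in\D(A')$ converge as $\eps\to0$, then so does $u(\eps)\otimes u'(\eps)\in\D(A\sqcup A')$.

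Each $u\in\D(A)$ defines a homogeneous polynomial $[u]:\phi\mapsto u(\phi^{\otimes A})$ on $\mathcal{E}$, and $[u\otimes u']=[u][u']$. The polynomials of this kind of degree $j$ form the space $\Oo_j=\D(\{1,\ldots,j\})/S_j$. If $f\in\Oo_j$ and $|A|=j$, then $\widetilde{f}$ denotes the symmetric element of $\D(A)$ with $[\widetilde f\,]=j!f$. Limits of formal series are taken coefficient by coefficient.

We write $x(t)\simeq\sum_{k\geq0}x_k(t)$ if, for every $d$ and all sufficiently large $n$, the expression $t^{-d}\big(x(t)-\sum_{k\leq n}x_k(t)\big)$ tends to zero as $t\to0$. Such expansions are added by interleaving their terms.

\section{Effective field theories} \label{sec_eft}

This section collects the definitions from \cite{coseffthy} that we need, following the conventions of \cite{ham}.

\subsection{Propagators and interactions}

A \emph{propagator} is a symmetric function $P\in C^\infty(M\times M)$. Fix $m>0$, let $\Delta$ be the nonnegative Laplacian, and let $k_t$ be the kernel of $e^{-t(\Delta+m^2)}$. The propagators of the theory are
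\[ P(a,b):=\int_a^b k_t\,dt, \qquad 0<a,b\leq\infty. \]
They satisfy $P(a,b)+P(b,c)=P(a,c)$.

A \emph{matching} in a finite set $A$ is a set $S$ of disjoint two-element subsets of $A$. For $u\in\D(A)$, we insert one copy of $P$ in each pair of $S$ to obtain a distribution $P^Su$ in the unmatched variables,
\[ (P^Su)(f):=u\Big(f\otimes\bigotimes_{e\in S}P\Big). \]
This depends continuously on $u$. Let $\partial_P$ be the operator that contracts half the Hessian of a polynomial with $P$, so that $\partial_P[u]=\sum_e[P^{\{e\}}u]$, summed over the two-element subsets $e$ of $A$. Since $\partial_P^k$ produces each matching with $k$ pairs in $k!$ orders, we have \emph{Wick's formula}
\begin{equation} \label{eqn_wick}
e^{\hbar\partial_P}[u]=\sum_{S\text{ a matching in }A}\hbar^{|S|}[P^Su].
\end{equation}

\begin{defi}
An element of $\D(A)$ is \emph{local} if it is a linear combination of functionals $\bigotimes_af_a\mapsto\int_M\prod_aD_af_a$, with the $D_a$ differential operators. A polynomial $f$ is local if $\widetilde f$ is. An \emph{interaction} is a series
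\[ I=\sum_{i,j\geq0}\hbar^iI_{ij}, \qquad I_{ij}\in\Oo_j, \quad I_{00}=I_{01}=I_{02}=0, \]
and it is local if every $I_{ij}$ is. We write $I(0):=\sum_i\hbar^iI_{i0}$ for its constant part.
\end{defi}

\subsection{Sums over graphs}

\begin{defi}
A \emph{graph} $\Gamma$ is a finite set of \emph{half-edges}, equipped with a partition $V(\Gamma)$ into nonempty \emph{vertices} and a matching $E(\Gamma)$, whose pairs are the \emph{edges}. The unmatched half-edges form the set $L(\Gamma)$ of \emph{legs}. A \emph{stable graph} has in addition an integer $g_v\geq0$ at each vertex $v$, with $|v|\geq3$ whenever $g_v=0$. Isomorphisms are bijections of half-edges that preserve these data.
\end{defi}

Connected graphs are understood to be nonempty. A \emph{corolla} is a connected stable graph without edges. For a stable graph $\Gamma$ put
\[ \kappa(\Gamma):=|E(\Gamma)|+\sum_{v}(g_v-1). \]
If $\Gamma$ is connected, its \emph{genus} is $g(\Gamma):=b_1(\Gamma)+\sum_vg_v=\kappa(\Gamma)+1$ and its \emph{type} is $(g(\Gamma),|L(\Gamma)|)$. Counting half-edges gives
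\begin{equation} \label{eqn_weight}
2\kappa(\Gamma)+|L(\Gamma)|=\sum_v\big(2g_v-2+|v|\big).
\end{equation}
We call this number the \emph{weight} of $\Gamma$. Each summand on the right is at least $|v|/3>0$. Hence there are finitely many stable graphs of each weight up to isomorphism, and a connected graph of type $(i,j)$ has $2i-2+j>0$.

\begin{defi}
For an interaction $I$ and a propagator $P$, the \emph{Feynman amplitude} of a stable graph $\Gamma$ is
\[ F_\Gamma(I,P):=P^{E(\Gamma)}\bigotimes_{v\in V(\Gamma)}\widetilde{I}_{g_v,|v|}\in\D(L(\Gamma)), \]
where the factor indexed by $v$ is taken in $\D(v)$. The \emph{renormalization group flow} is
\[ W(I,P)=\sum_{i,j\geq 0}\hbar^iW_{ij}(I,P):=I(0)+\sum_\Gamma\frac{\hbar^{g(\Gamma)}}{|\Aut(\Gamma)|}[F_\Gamma(I,P)], \]
where $W_{ij}(I,P)\in\Oo_j$. Here and below, an unadorned $\sum_\Gamma$ runs over the isomorphism classes of connected stable graphs.
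\end{defi}

A corolla of type $(i,j)$ has $j!$ automorphisms, so the corollas contribute exactly $I-I(0)$ to this sum. We order pairs $(i,j)$ lexicographically; this is a well-ordering.

\begin{lemma} \label{lem_triangular}
For fixed $P$, the difference $W_{ij}(I,P)-I_{ij}$ depends only on the $I_{pq}$ with $(p,q)<(i,j)$.
\end{lemma}

\begin{proof}
The difference is a sum over connected graphs of type $(i,j)$ that have an edge. A vertex $v$ of such a graph has $g_v\leq i$. If $g_v=i$, then the graph is a tree and so has a second vertex, whence $|v|<j$ by \eqref{eqn_weight}.
\end{proof}

\subsection{The axioms}

A function $\Psi(L)$ of $L\in(0,\infty)$, with values in $\D(A)$ or in $\Oo_j$, is \emph{asymptotically local} if $\Psi(L)\simeq\sum_kf_k(L)\psi_k$ with each $f_k$ smooth and each $\psi_k$ local.

\begin{defi}
An \emph{effective field theory} is a family of interactions $I[L]$, $0<L\leq\infty$, such that each $I_{ij}[L]$ is asymptotically local and $I[L_2]=W(I[L_1],P(L_1,L_2))$ whenever $L_1\leq L_2$.
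\end{defi}

\section{Costello's counterterms} \label{sec_costello}

We now recall how singular parts are extracted, state the analytic theorem that guarantees their existence, and describe the first of the two constructions.

\subsection{Singular parts}

Fix a \emph{renormalization scheme}, that is, a complement $\singfun$ in $C^\infty(0,1)$ to the subspace of functions that converge as $\eps\to0$. Let $T$ be the resulting projection onto $\singfun$.

Let $\mathcal{W}$ be a Hausdorff locally convex space. A function $(0,1)\to\mathcal{W}$ is \emph{purely singular} if it lies in the algebraic tensor product $\singfun\otimes\mathcal{W}$. A purely singular function that converges as $\eps\to0$ is zero, as one sees by applying continuous linear functionals. This justifies the following definition.

\begin{defi} \label{def_sing}
The \emph{singular part} $\Sing f$ of $f:(0,1)\to\mathcal{W}$ is the unique purely singular function, if there is one, such that $f-\Sing f$ converges as $\eps\to0$.
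\end{defi}

By uniqueness, $\Sing$ is linear and commutes with continuous linear maps. We say that $g\in C^\infty(0,1)$ has a \emph{finite order pole} if $g=O(\eps^{-N})$ as $\eps\to0$ for some $N$. In that case so does $T(g)$.

\begin{defi}
A family $f(\eps,L)\in\D(A)$, with $0<\eps<1$ and $0<L<\infty$, is \emph{admissible} if it has a small $\eps$ expansion
\[ f(\eps,L)\simeq\sum_{k\geq 0}g_k(\eps)\Psi_k(L) \]
in $\Hom(C^\infty(M^A),C^\infty(0,\infty))$, where each $g_k$ has a finite order pole and each $\Psi_k$ is asymptotically local.
\end{defi}

Admissible families are closed under sums and under multiplication by functions of $\eps$ with finite order poles. Truncating the expansion shows that, for large $n$,
\begin{equation} \label{eqn_sing}
\Sing f=\sum_{k\leq n}T(g_k)\Psi_k(L),
\end{equation}
which is the formula used to define singular parts in \cite{ham}. Evaluation at $L$ is continuous, so singular parts may be computed one value of $L$ at a time.

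The analytic input is the following theorem of Costello \cite[Appendix 1, Theorem 4.0.2]{coseffthy}; see also Theorem 9.3.1 in Chapter 2 of the same book.

\begin{theorem} \label{thm_asymptotics}
Let $\Gamma$ be a connected graph, and let $u_v\in\D(v)$ be local for each vertex $v$. Then $P(\eps,L)^{E(\Gamma)}\bigotimes_vu_v$ is admissible.
\end{theorem}
\noproof

\begin{rem}
Any definition of the BPHZ counterterms, including that of \cite{ham}, needs the theorem in this form, where the $u_v$ need not be symmetric or come from one interaction. It is no stronger than the form for a single interaction with vector valued fields, which Costello's theorem covers. Indeed, give the field one component for each edge and each leg of $\Gamma$, let the propagator be diagonal, and take the interaction $\hbar\sum_vt_vu_v$, with each half-edge reading the component of its own edge or leg. Label all vertices by $g_v=1$ and evaluate each leg on its own component. The coefficient of $\prod_vt_v$ in the amplitude is then the family above, times the number of automorphisms of $\Gamma$ that fix the legs.
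\end{rem}

\subsection{The first construction}

Let $I$ be a local interaction. Costello's counterterms are defined by the recursion
\begin{equation} \label{eqn_costello}
I^{CT}_{ij}=\Sing W_{ij}\Big(I-\sum_{(p,q)<(i,j)}\hbar^pI^{CT}_{pq}(\eps),\,P(\eps,L)\Big), \qquad i,j\geq0,
\end{equation}
and his effective interactions by
\begin{equation} \label{eqn_effective}
I[L]:=\lim_{\eps\to0}W\Big(I-\sum_{i,j}\hbar^iI^{CT}_{ij}(\eps),\,P(\eps,L)\Big), \qquad 0<L\leq\infty.
\end{equation}
Since the indices are well-ordered, \eqref{eqn_costello} has at most one solution. Costello shows in \cite[\S\S 2.10--2.11]{coseffthy} that there is a solution, that it is local and independent of $L$, that the limit \eqref{eqn_effective} exists, and that $I[L]$ is an effective field theory. We rely only on the last of these facts, and only in order to call $I[L]$ by that name. The others will come out of the proof of Theorem \ref{thm_main}.

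\section{Cutting edges and the BPHZ algorithm} \label{sec_bphz}

In this section we let propagators act on functionals of graphs and prove the two identities announced in the introduction. We then express the BPHZ algorithm in terms of this action.

\subsection{The action of a propagator}

\begin{defi}
A \emph{graph functional} $\nu$ assigns to each stable graph $\Gamma$ an element $\nu_\Gamma\in\D(L(\Gamma))$, compatibly with isomorphisms, so that $\nu_\emptyset=1$ and $\nu_{\Gamma\sqcup\Gamma'}=\nu_\Gamma\otimes\nu_{\Gamma'}$. It is thus specified by its values on connected graphs. Its \emph{total} is the interaction
\[ \Sigma(\nu):=\sum_\Gamma\frac{\hbar^{g(\Gamma)}}{|\Aut(\Gamma)|}[\nu_\Gamma]. \]
\end{defi}

For $S\subseteq E(\Gamma)$, let $\Gamma\setminus S$ be the result of \emph{cutting} the edges in $S$. It has the same half-edges, vertices and labels $g_v$ as $\Gamma$, but its edge set is $E(\Gamma)\setminus S$. Each cut edge has become a pair of legs.

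\begin{defi}
For a propagator $P$ and a graph functional $\nu$, set
\[ (P\star\nu)_\Gamma:=\sum_{S\subseteq E(\Gamma)}P^S\,\nu_{\Gamma\setminus S}. \]
\end{defi}

This is again a graph functional, since a set of edges of $\Gamma\sqcup\Gamma'$ is chosen independently in $\Gamma$ and in $\Gamma'$. All of the combinatorics in this paper is contained in the next lemma.

\begin{lemma} \label{lem_cut}
For all propagators $P,Q$ and every graph functional $\nu$,
\begin{align}
(P+Q)\star\nu&=Q\star(P\star\nu), \label{eqn_action} \\
W(\Sigma(\nu),P)&=\Sigma(P\star\nu). \label{eqn_flow}
\end{align}
\end{lemma}

\begin{proof}
Evaluated on $\Gamma$, both sides of \eqref{eqn_action} are the sum of $Q^SP^{S'}\nu_{\Gamma\setminus(S\cup S')}$ over all pairs of disjoint subsets $S,S'$ of $E(\Gamma)$.

For \eqref{eqn_flow}, give $\hbar^k\Oo_j$ the weight $2k+j$, for $k\in\mathbb{Z}$. We work in the algebra of formal series of nonnegative weights that have finitely many terms of each weight. The operator $e^{\hbar\partial_P}$ acts on this algebra preserving weights, and $\exp$ is injective on series of positive weights. By \eqref{eqn_weight}, all the sums below are finite in each weight.

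Let $\G_n$ be the set of stable graphs whose set of half-edges is $\{1,\ldots,n\}$. A stable graph $\Gamma$ with $n$ half-edges is isomorphic to exactly $n!/|\Aut(\Gamma)|$ members of $\G_n$. Therefore $\Sigma(\nu)/\hbar=\sum_{n\geq1}a_n/n!$, where $a_n$ is the sum of $\hbar^{\kappa(\Gamma)}[\nu_\Gamma]$ over the connected members of $\G_n$. The exponential formula \cite[Corollary 5.1.6]{stanley} says that
\[ \exp\Big(\sum_{n\geq1}\frac{a_n}{n!}\Big)=\sum_{n\geq0}\frac{1}{n!}\sum_{\pi}\prod_{b\in\pi}a_{|b|}, \]
where $\pi$ runs over the partitions of $\{1,\ldots,n\}$. A member of $\G_n$ is such a partition with a connected stable graph on each block, and $\hbar^{\kappa(\Gamma)}[\nu_\Gamma]$ is multiplicative over components. Hence
\[ Z(\nu):=\exp\big(\Sigma(\nu)/\hbar\big)=\sum_{n\geq0}\frac{1}{n!}\sum_{\Gamma\in\G_n}\hbar^{\kappa(\Gamma)}[\nu_\Gamma]. \]

Now, to choose $\Gamma\in\G_n$ and a set $S$ of its edges is the same as to choose $\Gamma'=\Gamma\setminus S\in\G_n$ and a matching $S$ in its legs. As $\kappa(\Gamma)=\kappa(\Gamma')+|S|$, Wick's formula \eqref{eqn_wick} gives
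\begin{equation} \label{eqn_Z}
Z(P\star\nu)=\sum_{n\geq0}\frac{1}{n!}\sum_{\Gamma'\in\G_n}\hbar^{\kappa(\Gamma')}\sum_{\substack{S\text{ a matching}\\ \text{in }L(\Gamma')}}\hbar^{|S|}[P^S\nu_{\Gamma'}]=e^{\hbar\partial_P}Z(\nu).
\end{equation}

It remains to recognize the right-hand side. Put $J:=\Sigma(\nu)$, and let $\mu$ be the graph functional that equals $\widetilde{J}_{ij}$ on corollas of type $(i,j)$ and vanishes on graphs with an edge. Then $\Sigma(\mu)=J-J(0)$. Also $(P\star\mu)_\Gamma=F_\Gamma(J,P)$, so $\Sigma(P\star\mu)=W(J,P)-J(0)$. Applying \eqref{eqn_Z} to $\nu$ and to $\mu$, we get
\[ Z(P\star\nu)=e^{J(0)/\hbar}\,e^{\hbar\partial_P}Z(\mu)=e^{J(0)/\hbar}Z(P\star\mu)=\exp\big(W(J,P)/\hbar\big). \]
Taking logarithms proves \eqref{eqn_flow}.
\end{proof}

\subsection{The second construction}

We gather the vertices of the theory and the BPHZ counterterms into a single graph functional $B$.

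\begin{defi} \label{def_bphz}
Let $I$ be a local interaction. If $\Gamma$ is a corolla of type $(i,j)$, put $\Rbar_\Gamma=B_\Gamma:=\widetilde{I}_{ij}$ and $C_\Gamma:=0$. If $\Gamma$ is a connected stable graph with an edge, put
\begin{equation} \label{eqn_bphz}
\Rbar_\Gamma(\eps,L):=\sum_{\emptyset\neq S\subseteq E(\Gamma)}P(\eps,L)^SB_{\Gamma\setminus S}, \qquad B_\Gamma=C_\Gamma:=-\Sing\Rbar_\Gamma,
\end{equation}
by induction on the number of edges, with $B$ extended multiplicatively to disconnected graphs. The $C_\Gamma$ are the \emph{BPHZ counterterms}.
\end{defi}

\begin{rem}
This is the recursion of \cite[\S 4.2]{ham}. There $\Rbar_\Gamma$ is a sum over the proper subsets $\gamma$ of $E(\Gamma)$. The term for $\gamma$ is the amplitude in which each component of $\gamma$ is replaced by its counterterm, the vertices not meeting $\gamma$ carry $\widetilde I$, and the edges outside $\gamma$ carry $P(\eps,L)$. If $S=E(\Gamma)\setminus\gamma$, the components of $\Gamma\setminus S$ are the components of $\gamma$ and a corolla for each vertex not meeting $\gamma$. The term is therefore $P(\eps,L)^SB_{\Gamma\setminus S}$.
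\end{rem}

Every step of Definition \ref{def_bphz} commutes with relabelling, so $B$ is compatible with isomorphisms. Moreover, for every connected $\Gamma$, corollas included,
\begin{equation} \label{eqn_R}
(P(\eps,L)\star B)_\Gamma=\Rbar_\Gamma+C_\Gamma.
\end{equation}
We still have to see that the singular parts in \eqref{eqn_bphz} exist.

\begin{lemma} \label{lem_bphz}
Let $I$ be a local interaction and $\Gamma$ a connected stable graph. Then:
\begin{enumerate}
\item \label{item_adm}
$\Rbar_\Gamma$ is admissible, so that $C_\Gamma$ is defined.
\item \label{item_ind}
$C_\Gamma$ is independent of $L$, and $\Rbar_\Gamma(\eps,L)+C_\Gamma(\eps)$ converges as $\eps\to0$ for all $0<L\leq\infty$.
\item \label{item_loc}
$C_\Gamma$ is a finite sum $\sum_kg_k(\eps)\Psi_k$, with each $\Psi_k$ local and each $g_k$ a purely singular function with a finite order pole.
\end{enumerate}
\end{lemma}

\begin{proof}
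This is clear for corollas. Let $\Gamma$ have an edge, and assume the lemma for connected graphs with fewer edges.

\eqref{item_adm} If $S\neq\emptyset$, every component of $\Gamma\setminus S$ has a leg. The leg sets of these components are the vertices of a connected graph with edge set $S$. On each component, $B$ is a finite sum of local distributions multiplied by functions with finite order poles. Theorem \ref{thm_asymptotics} now shows that each term of \eqref{eqn_bphz} is admissible.

\eqref{item_ind} For this step only, set $B$ to zero on connected graphs with at least as many edges as $\Gamma$. Then $B$ is independent of $L$ and $(P(\eps,L)\star B)_\Gamma=\Rbar_\Gamma(\eps,L)$. Applying \eqref{eqn_action} to $P(\eps,L)=P(\eps,1)+P(1,L)$ gives, for $0<L\leq\infty$,
\[ \Rbar_\Gamma(\eps,L)=\Rbar_\Gamma(\eps,1)+\sum_{\emptyset\neq S\subseteq E(\Gamma)}P(1,L)^S\big(P(\eps,1)\star B\big)_{\Gamma\setminus S}. \]
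By \eqref{eqn_R}, each $(P(\eps,1)\star B)_{\Gamma\setminus S}$ here is a tensor product of factors $\Rbar+C$ for graphs with fewer edges, so it converges as $\eps\to0$. Hence $\Rbar_\Gamma(\eps,L)$ has the same singular part as $\Rbar_\Gamma(\eps,1)$.

\eqref{item_loc} By \eqref{eqn_sing}, $C_\Gamma$ is a finite sum $\sum_kg_k(\eps)\Psi_k(L)$ with the $g_k$ as required and the $\Psi_k$ asymptotically local. We may take the $g_k$ to be linearly independent, and then each $\Psi_k$ is independent of $L$ by \eqref{item_ind}. Truncating its small $L$ expansion exhibits $\Psi_k$ as a limit of elements of one finite-dimensional space of local distributions. That space is closed, so $\Psi_k$ is local.
\end{proof}

\section{Main theorem on the equality of the two constructions} \label{sec_main}

In this section we assemble the renormalized amplitudes into a second family of effective interactions and compare it with Costello's.

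\begin{defi}
Let $I$ be a local interaction and $0<L\leq\infty$. The \emph{renormalized amplitude} of a connected stable graph $\Gamma$ is $R_\Gamma(L):=\lim_{\eps\to0}\big(\Rbar_\Gamma(\eps,L)+C_\Gamma(\eps)\big)$, and the \emph{BPHZ effective interaction} is
\[ I^{\mathrm{BPHZ}}[L]:=I(0)+\sum_\Gamma\frac{\hbar^{g(\Gamma)}}{|\Aut(\Gamma)|}[R_\Gamma(L)]. \]
\end{defi}

\begin{theorem}[Hamilton] \label{thm_main}
Let $I$ be a local interaction.
\begin{enumerate}
\item \label{item_mainct}
For all $i,j\geq0$, Costello's counterterms are given by
\[ I^{CT}_{ij}=-\sum_{\Gamma\text{ of type }(i,j)}\frac{1}{|\Aut(\Gamma)|}[C_\Gamma], \]
the sum being over isomorphism classes of connected stable graphs of genus $i$ with $j$ legs.
\item \label{item_maineft}
$I[L]=I^{\mathrm{BPHZ}}[L]$ for all $0<L\leq\infty$. The two constructions therefore yield the same effective field theory.
\end{enumerate}
\end{theorem}

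\begin{proof}
Let $K_{ij}$ be the right-hand side in \eqref{item_mainct} and let $K:=\sum_{i,j}\hbar^iK_{ij}$. By Lemma \ref{lem_bphz}, each $K_{ij}$ is purely singular, local and independent of $L$. The corollas contribute $I-I(0)$ to $\Sigma(B)$ and the other graphs contribute $-K$, so $I-K=I(0)+\Sigma(B)$. Adding a constant to an interaction adds the same constant to $W$. Thus \eqref{eqn_flow} and \eqref{eqn_R} give
\begin{equation} \label{eqn_main}
W\big(I-K,P(\eps,L)\big)=I(0)+\sum_\Gamma\frac{\hbar^{g(\Gamma)}}{|\Aut(\Gamma)|}\big[\Rbar_\Gamma(\eps,L)+C_\Gamma(\eps)\big],
\end{equation}
which converges to $I^{\mathrm{BPHZ}}[L]$ as $\eps\to0$.

On the other hand, Lemma \ref{lem_triangular} shows that
\[ W_{ij}\big(I-K,P(\eps,L)\big)=W_{ij}\Big(I-\sum_{(p,q)<(i,j)}\hbar^pK_{pq},\,P(\eps,L)\Big)-K_{ij}. \]
The left-hand side converges and $K_{ij}$ is purely singular. By Definition \ref{def_sing}, $K_{ij}$ is the singular part of the first term on the right. So the $K_{ij}$ solve Costello's recursion \eqref{eqn_costello}, and hence $K_{ij}=I^{CT}_{ij}$. This proves \eqref{item_mainct}. The left-hand side of \eqref{eqn_main} is now the expression whose limit defines $I[L]$ in \eqref{eqn_effective}, which proves \eqref{item_maineft}.
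\end{proof}

\end{document}
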